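\documentclass[10pt,conference]{IEEEtran}

\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Constant Gap\\ for Coded Caching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Lim, and Gastpar proved that decentralized coded caching with time sharing is within a factor of $4.7$ of the optimal memory--rate tradeoff, both for worst-case and for uniformly distributed requests. A short proof is given here, with the factor $4$ and without time sharing. The users are served one after another, and every file already decoded is counted as one more unit of memory. The resulting lower bound is the sum of an arithmetic progression, which can be compared with the achievable rate directly, with no corner points, calculus, or numerical evaluation.
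\end{abstract}

\section{Introduction}

In the caching problem of Maddah-Ali and Niesen \cite{MN14}, a server holding $N$ files is connected to $K$ users by a broadcast link. Every user may store the equivalent of $M$ files before the requests are known. Each user then asks for one file, and a single broadcast must satisfy everybody. The cost of a scheme is the length of this broadcast, either for the least favorable requests (the worst case) or on average over independent uniform requests (the uniform case).

The optimal cost was first determined up to a factor of $12$ in the worst case \cite{MN14} and $72$ in the uniform case \cite{NM17}. Ghasemi and Ramamoorthy \cite{GR} reached $4$ in the worst case by studying labelings of directed trees. Wang, Lim, and Gastpar \cite[Theorems 3 and 4]{WLG} showed that the convexified worst-case rate of the decentralized scheme of \cite{MN15} is less than $4.7$ times the optimum, even the optimum for the uniform case. Their proof passes through a single-letter bound and the solution of an auxiliary single-user problem, and ends with an analysis of corner points.

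Smaller gaps were later obtained for the improved schemes of \cite{YMAexact}. Wang, Saeedi Bidokhti, and Wigger \cite{WSW} found $2.315$ in the worst case and $2.507$ in the uniform case, by numerically maximizing functions of two variables. Yu, Maddah-Ali, and Avestimehr \cite{YMA} found $2.00884$ in both cases, by examining a two-parameter family of corner points. They also gave a short argument for a worst-case factor of $2$ when the library is large, namely when $N\ge K(K+1)/2$.

In this note, we give a short proof of the theorem of Wang, Lim, and Gastpar in a slightly stronger form (Theorem~\ref{thm:gap}). The aim is simplicity; we do not improve the constants of \cite{WSW,YMA}. Two ingredients are borrowed, and both are proved in full below. The first is the user-by-user chain rule of \cite{SWY}, \cite[Lemma~1]{WSW}, and \cite{YMA}. The second is the rounding step in the large-library argument of \cite[Section IV-B]{YMA}. Our contribution is the observation that the decoded files can simply be counted as additional memory. It then no longer matters which requests coincide, and the large-library computation works for all $N$, $K$, and $M$ (Theorem~\ref{thm:lower}). The converse bound of \cite{WLG} for arbitrary file popularities is not needed for the gap, but we include a short derivation of it in the Appendix.

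{\em Notation:} We write $[a]=\{1,\ldots,a\}$, with $[0]=\emptyset$, and $x^+=\max\{x,0\}$. For an index set $\mathcal{J}$, $x_{\mathcal{J}}$ stands for $(x_j:j\in\mathcal{J})$. Entropies are in bits, and $h$ is the binary entropy function.

\section{Problem statement} \label{sec:problem}

The model is that of \cite{WLG}. The database $W=(W_1,\ldots,W_N)$ consists of independent files, each uniform on $[2^F]$. Let $\mathbf{d}=(d_1,\ldots,d_K)\in[N]^K$ be the vector of requests, and let $\mathbf{R}=(R_\mathbf{d}:\mathbf{d}\in[N]^K)$. An $(M,\mathbf{R})$ caching scheme specifies
\begin{itemize}
\item for each user $k$, a cache content $Z_k$, which is a function of $W$ with at most $2^{FM}$ values;
\item for each $\mathbf{d}$, an update message $X_\mathbf{d}$, which is a function of $W$ with at most $2^{FR_\mathbf{d}}$ values;
\item for each $k$ and $\mathbf{d}$, an estimate of $W_{d_k}$ computed from $(Z_k,X_\mathbf{d})$.
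\end{itemize}
The tuple $(M,\mathbf{R})$ is {\em achievable} if, for every $\epsilon>0$, some such scheme with a sufficiently large $F$ makes each estimate wrong with probability less than $\epsilon$. Let $\mathcal{R}^\star$ be the closure of the set of these tuples. For a distribution $p_D$ on $[N]$, put $p_\mathbf{D}(\mathbf{d})=\prod_k p_D(d_k)$ and define
\begin{IEEEeqnarray*}{rCl}
R^\star_{\sf worst}(M) &:=& \min_{\mathbf{R}:(M,\mathbf{R})\in\mathcal{R}^\star}\ \max_{\mathbf{d}} R_\mathbf{d},\\
R^\star_{\sf avg}(M) &:=& \min_{\mathbf{R}:(M,\mathbf{R})\in\mathcal{R}^\star}\ \sum_{\mathbf{d}} p_\mathbf{D}(\mathbf{d})R_\mathbf{d}.
\end{IEEEeqnarray*}
For uniform $p_D$, the second quantity is written $R^\star_{\sf uniform}(M)$. An average never exceeds a maximum, so $R^\star_{\sf uniform}(M)\le R^\star_{\sf worst}(M)$.

The decoders enter the proofs only through Fano's inequality. For $\epsilon\le 1/2$ and all $k$ and $\mathbf{d}$, it gives
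\begin{equation} \label{eq:fano}
H(W_{d_k}|Z_k,X_\mathbf{d}) \le F\delta, \qquad \delta:=h(\epsilon)+\epsilon,
\end{equation}
and $\delta\to0$ as $\epsilon\to0$. Every inequality we derive for achievable tuples is continuous in $(M,\mathbf{R})$, and therefore holds on all of $\mathcal{R}^\star$.

\section{Main Results} \label{sec:main}

We begin with a lower bound that has no parameter left to optimize. It is proved in Section~\ref{sec:lower}.

\begin{theorem} \label{thm:lower}
For all $N\ge1$, $K\ge1$, and $M\in[0,N]$,
\begin{equation*}
R^\star_{\sf uniform}(M) \ge \frac12\left(1-\frac MN\right)\min\left\{K,\frac{N+1}{M+1}\right\}.
\end{equation*}
\end{theorem}
\smallskip

The rate to be compared with this bound is
\begin{IEEEeqnarray*}{l}
R_{\sf MN}(K,N,M)\\
\quad := (N-M)\min\left\{\frac{1-(1-M/N)^K}{M},\,1\right\}
\end{IEEEeqnarray*}
for $M\in(0,N]$, with $R_{\sf MN}(K,N,0):=\min\{K,N\}$. The following known result gives this formula its meaning. Our proofs use only the formula.

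\begin{theorem}[Maddah-Ali--Niesen \cite{MN15}] \label{thm:MN}
For every $M\in[0,N]$, decentralized coded caching achieves the worst-case rate $R_{\sf MN}(K,N,M)$.
\end{theorem}
\smallskip

Time sharing replaces $R_{\sf MN}$ by its lower convex envelope in $M$, denoted by $\breve{R}_{\sf MN}$. The gap result, proved in Section~\ref{sec:gap}, holds even without this improvement.

\begin{theorem} \label{thm:gap}
For all $N\ge1$, $K\ge1$, and $M\in[0,N)$,
\begin{equation*}
\frac{R_{\sf MN}(K,N,M)}{R^\star_{\sf uniform}(M)} < 4.
\end{equation*}
\end{theorem}
\smallskip

Since $\breve{R}_{\sf MN}\le R_{\sf MN}$, it follows that
\begin{equation*}
\frac{\breve{R}_{\sf MN}(K,N,M)}{R^\star_{\sf worst}(M)} \le \frac{\breve{R}_{\sf MN}(K,N,M)}{R^\star_{\sf uniform}(M)} < 4.
\end{equation*}
These are Theorems 3 and 4 of \cite{WLG}, with $4$ in place of $4.7$.

\section{Converse Bound for the Uniform Case} \label{sec:lower}

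Suppose that user $k$ is given the caches and the requested files of all earlier users. The first user lacks at least $N-M$ files' worth of the database, and this guarantee drops by $M+1$ from each user to the next. On average, a uniform request asks for at least a fraction $1/N$ of what is lacking, and the update must supply all of these amounts. The following lemma makes this precise.

\begin{lemma} \label{lem:chain}
For all $M\ge0$ and $\ell\in[K]$,
\begin{equation} \label{eq:chain}
N R^\star_{\sf uniform}(M) \ge \ell(N-M)-\frac{\ell(\ell-1)}{2}(M+1).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Take a scheme satisfying \eqref{eq:fano}. For a fixed $\mathbf{d}$, let
\begin{equation*}
S_k := (Z_1,\ldots,Z_k,\,W_{d_1},\ldots,W_{d_{k-1}}).
\end{equation*}
Then
\begin{IEEEeqnarray}{rCl}
FR_\mathbf{d} &\ge& I(X_\mathbf{d};Z_1,W_{d_1},\ldots,Z_\ell,W_{d_\ell}) \nonumber\\
&\overset{(a)}{\ge}& \sum_{k=1}^{\ell} I(X_\mathbf{d};W_{d_k}|S_k) \nonumber\\
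&\overset{(b)}{\ge}& \sum_{k=1}^{\ell} H(W_{d_k}|S_k)-\ell F\delta. \label{eq:fixed}
\end{IEEEeqnarray}
Here $(a)$ is the chain rule with the terms belonging to $Z_1,\ldots,Z_\ell$ discarded, and $(b)$ holds by \eqref{eq:fano} because $S_k$ contains $Z_k$.

The tuple $S_k$ consists of $k$ caches and $k-1$ files, and it stays the same when $d_k$ is changed. Hence, with the other requests held fixed,
\begin{IEEEeqnarray*}{rCl}
\sum_{d_k=1}^{N} H(W_{d_k}|S_k) &\ge& H(W|S_k) \;\ge\; H(W)-H(S_k)\\
&\ge& F\bigl(N-M-(k-1)(M+1)\bigr).
\end{IEEEeqnarray*}
Averaging \eqref{eq:fixed} over all $\mathbf{d}\in[N]^K$ therefore gives
\begin{equation*}
\frac{1}{N^K}\sum_{\mathbf{d}}R_\mathbf{d} \ge \sum_{k=1}^{\ell}\frac{N-M-(k-1)(M+1)}{N}-\ell\delta.
\end{equation*}
Summing the progression and letting $\epsilon\to0$ yields \eqref{eq:chain}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:lower}}

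Put
\begin{equation} \label{eq:t}
t:=\min\left\{K,\frac{N+1}{M+1}\right\}, \qquad \ell:=\lfloor t\rfloor.
\end{equation}
As $1\le t\le K$, we have $\ell\in[K]$ and $\ell\le t<\ell+1\le 2\ell$. Thus
\begin{IEEEeqnarray*}{rCl}
\ell(\ell-1) &\le& \ell(\ell-1)+(t-\ell)(\ell+1-t)\\
&=& (2\ell-t)(t-1).
\end{IEEEeqnarray*}
Also, $(t-1)(M+1)\le N-M$ by \eqref{eq:t}. Using these two facts in \eqref{eq:chain}, we obtain
\begin{IEEEeqnarray*}{rCl}
N R^\star_{\sf uniform}(M) &\ge& \ell(N-M)-\frac{2\ell-t}{2}(N-M)\\
&=& \frac t2\,(N-M),
\end{IEEEeqnarray*}
which is Theorem~\ref{thm:lower}.

\begin{remark}
Lemma~\ref{lem:chain} is a relaxation of the second bound in \cite[Theorem~3]{WSW}, which retains the exact expected number of distinct requests. The relaxation is useful because of its form. The right side of \eqref{eq:chain} equals $N+1$ times
\begin{equation*}
\ell-\frac{\ell(\ell+1)}{2}\cdot\frac{M+1}{N+1},
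\end{equation*}
which is the large-library bound of \cite[Section IV-B]{YMA} with $(N,M)$ replaced by $(N+1,M+1)$. This is why the rounding used there applies here with no condition on $N$.
\end{remark}

\section{The Gap Analysis: Proof of Theorem~\ref{thm:gap}} \label{sec:gap}

By Bernoulli's inequality, $1-(1-M/N)^K\le\min\{KM/N,1\}$. Hence, for $M\in[0,N)$ and with $t$ as in \eqref{eq:t},
\begin{IEEEeqnarray*}{rCl}
R_{\sf MN}(K,N,M) &\le& \left(1-\frac MN\right)\min\left\{K,\frac{N}{\max\{M,1\}}\right\}\\
&\overset{(a)}{<}& \left(1-\frac MN\right)\cdot 2t\\
&\overset{(b)}{\le}& 4R^\star_{\sf uniform}(M).
\end{IEEEeqnarray*}
At $M=0$ the first line is the definition of $R_{\sf MN}$. Step $(a)$ uses $K<2K$, $N<N+1$, and $\max\{M,1\}\ge(M+1)/2$, and step $(b)$ is Theorem~\ref{thm:lower}. This proves Theorem~\ref{thm:gap}.

\section*{Appendix: Arbitrary Request Distributions}

For completeness, we also derive the general converse bound of \cite{WLG}. Nothing above depends on it.

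\begin{theorem}[Wang--Lim--Gastpar {\cite[Theorem 1]{WLG}}] \label{thm:avg}
Suppose that $p_D(1)\ge\cdots\ge p_D(N)$. Fix $k\in[K]$, and let $s_n=1-(1-p_D(n))^k$ for $n\in[N]$ and $s_{N+1}=0$. Then, for all $M\ge0$,
\begin{equation*}
R^\star_{\sf avg}(M)\ge\sum_{n=1}^N (s_n-s_{n+1})(n-kM)^+.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
As in \cite{WLG}, we expand the entropy file by file. We do so on the files themselves and start with the most popular one, so that neither single-letterization nor a recursion is needed.

Take a scheme satisfying \eqref{eq:fano}, and put
\begin{equation*}
a_n:=\frac1F H(W_n|Z_{[k]},W_{[n-1]}).
\end{equation*}
By the chain rule,
\begin{equation} \label{eq:partial}
a_1+\cdots+a_n=\frac1F H(W_{[n]}|Z_{[k]})\ge(n-kM)^+.
\end{equation}
For a request vector $\mathbf{d}$, let $\mathcal{Y}=\{d_1,\ldots,d_k\}$. Then
\begin{IEEEeqnarray*}{rCl}
F(R_\mathbf{d}+k\delta) &\ge& H(X_\mathbf{d})+H(W_{\mathcal{Y}}|Z_{[k]},X_\mathbf{d})\\
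&\ge& H(W_{\mathcal{Y}}|Z_{[k]}) \;\ge\; F\sum_{n\in\mathcal{Y}}a_n,
\end{IEEEeqnarray*}
where the last step uses the chain rule and the fact that conditioning cannot increase entropy. When $\mathbf{d}$ is drawn from $p_\mathbf{D}$, the index $n$ lies in $\mathcal{Y}$ with probability $s_n$. Averaging and summing by parts, we get
\begin{IEEEeqnarray*}{rCl}
\sum_{\mathbf{d}}p_\mathbf{D}(\mathbf{d})R_\mathbf{d}+k\delta &\ge& \sum_{n=1}^N s_na_n\\
&=& \sum_{n=1}^N(s_n-s_{n+1})(a_1+\cdots+a_n).
\end{IEEEeqnarray*}
Since $s_n\ge s_{n+1}$, the claim follows from \eqref{eq:partial} on letting $\epsilon\to0$.
\end{IEEEproof}

\end{document}
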